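\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Le}{\mathbb{L}}
\newcommand{\Ve}{\mathbb{V}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\spa}{\mbox{span\,}}
\newcommand{\po}{{\hspace*{-1ex}}{\bf .  }}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent\emph{Proof: }}
\def\qed{\ifhmode\unskip\nobreak\fi\hskip5pt
\hbox{\vrule width4pt height6pt depth1.5pt}\vspace{2ex}}

\begin{document}

\title{Conformal Kaehler submanifolds\\ of codimension at most $n-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe locally the conformal immersions $f\colon M^{2n}\to\R^{2n+p}$
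of a Kaehler manifold for all $p\leq n-2$, with no assumption on the
curvature. With one exception, $f$ factors through an isometric immersion
into an explicit bundle of round spheres. This bundle is flat if $p\leq 2$,
or if a weak bound on the conformal nullities holds, and then $f$ comes from
an isometric immersion of $M^{2n}$ into Euclidean space. We show that the
last conclusion, previously known for $p\leq 2$, fails in every codimension
$p\geq 3$, and we give the classification for $p=3$.
\end{abstract}

A \emph{conformal Kaehler submanifold} is an immersion
$f\colon M^{2n}\to\R^{2n+p}$, $p\geq 1$, of a connected Kaehler manifold
$(M^{2n},J)$ whose induced metric is $\lambda^2$ times the Kaehler metric,
for a positive smooth function $\lambda$. When $\lambda=1$ one speaks of a
\emph{real Kaehler submanifold}. We call $f$ a \emph{composition} if
$f=h\circ g$, where $g\colon M^{2n}\to\R^{2n+q}$, $0\leq q\leq p$, is a real
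Kaehler submanifold and $h$ is a conformal immersion into $\R^{2n+p}$ of an
open subset containing $g(M)$. If $h$ is a Moebius transformation, then $f$ is
\emph{conformally congruent} to $g$. We say that a property holds
\emph{locally on an open dense subset} if each point of such a subset has a
neighborhood where it holds.

De Carvalho, Chion and Dajczer \cite{CCD} studied manifolds without flat
points. For $p=1$, $n\geq 4$ and $M^{2n}$ simply connected, they proved that
$f$ is conformally congruent to a real Kaehler hypersurface. For $p=2$ and
$n\geq 5$, they proved that $f$ is a composition locally on an open dense
subset. In higher codimension, Al\'ias, Chion and Dajczer \cite{ACD} found a
pointwise restriction on the holomorphic sectional curvature if $p\leq n-3$.
They also characterized the product example below by a positivity assumption
on that curvature. Our purpose is to describe all the submanifolds with
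$p\leq n-2$, and to decide in which codimensions they must be compositions.
\vspace{1ex}

Let $\Ve^{m+1}$ be the set of nonzero light-like vectors of the Lorentzian
space $\Le^{m+2}$. A conformal immersion $f$ into $\R^m$ is represented by an
isometric immersion $F$ into $\Ve^{m+1}$; see Section \ref{cone}. We say that
$f$ is of \emph{product type} if $p=n-2$ and $F(M)$ is congruent to an open
subset of
$$
\Hy^2_{c_1}\times\Sp^2_{c_2}\times\cdots\times\Sp^2_{c_n}\subset\Ve^{3n-1}
\subset\Le^3\times\R^3\times\cdots\times\R^3,\qquad \sum_j 1/c_j=0.
$$

We call an isometric immersion $\gamma\colon\Sigma^r\to\Ve^{m+1}$, $r\geq 0$,
of a Riemannian manifold \emph{admissible} if its first normal spaces
$N_1^\gamma(u)$ in $\Le^{m+2}$ are space-like and of constant dimension $s$.
Set $E(u)=\gamma_*T_u\Sigma\oplus N_1^\gamma(u)$ and consider
\be\label{bundle}
\{(u,y)\in\Sigma^r\times\Ve^{m+1}:\<y,\gamma(u)\>=1,\;y\perp E(u)\}.
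\ee
This is a manifold of dimension $m-s$. It is a bundle of round spheres over
$\Sigma^r$ if $r\geq 1$, and a Euclidean space if $r=0$. Let $N_\gamma$ be the
open subset where $(u,y)\mapsto y$ is an immersion that represents a conformal
immersion $h_\gamma$ into $\R^m$. We give $N_\gamma$ the metric induced from
$\Le^{m+2}$.

\begin{theorem}\po\label{main1}
Let $f\colon M^{2n}\to\R^{2n+p}$, $p\leq n-2$, be a conformal Kaehler
submanifold that is not of product type. Then, locally on an open dense
subset,
$$
f=h_\gamma\circ g,
$$
where $\gamma\colon\Sigma^r\to\Ve^{2n+p+1}$ is admissible with
$0\leq r\leq s\leq p$ and $g\colon M^{2n}\to N_\gamma^{2n+p-s}$ is an isometric
immersion. If $s\leq 2$ or, more generally, if $\gamma$ has flat normal bundle,
then $N_\gamma$ is flat and $f$ is locally a composition with $q=p-s$.
\end{theorem}

Conversely, $h_\gamma\circ g$ is a conformal Kaehler submanifold for any
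isometric immersion $g$ of a Kaehler manifold into some $N_\gamma$.

The range $p\leq n-2$ is optimal. To see this, replace $\Hy^2_{c_1}$ in the
product example by any surface without umbilics in $\Hy^3_{c_1}\subset\Le^4$.
Then $p=n-1$ and every nonzero normal vector of $F$ has a nonzero shape
operator. On the other hand, for $h_\gamma\circ g$ the shape operator in the
normal direction $\gamma$ vanishes.
\vspace{1ex}

The \emph{conformal $k$-nullity} $\nu_k^c(x)$ of $f$, introduced by do Carmo
and Dajczer \cite{CaD}, is the largest dimension of a common eigenspace of the
shape operators $A^f_\xi$, where $\xi$ runs over some $k$-dimensional subspace
of $N_fM(x)$.

\begin{theorem}\po\label{main2}
Let $f\colon M^{2n}\to\R^{2n+p}$, $p\leq n-2$, be a conformal Kaehler
submanifold that is not of product type.
\begin{itemize}
\item[(i)] If $\nu_k^c\leq 2n-k-1$ on a dense subset for all $1\leq k\leq p$,
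then $f$ is globally conformally congruent to a real Kaehler submanifold.
\item[(ii)] If this is assumed only for $3\leq k\leq p$, then $f$ is a
composition with $q\geq p-2$ locally on an open dense subset.
\end{itemize}
\end{theorem}

The assumption in part $(ii)$ is empty for $p\leq 2$. Up to codimension three
we obtain a classification without any assumption on the nullities.

\begin{theorem}\po\label{main3}
Let $f\colon M^{2n}\to\R^{2n+p}$, $p\leq\min\{3,n-2\}$, be a conformal Kaehler
submanifold that is not of product type. Then, locally on an open dense
subset, one of the following holds:
\begin{itemize}
\item[(i)] $f$ is a composition.
\item[(ii)] $p=3$, the manifold is an open subset of $L^2\times\C^{n-1}$ for a
surface $(L^2,g_L)$, and $f$ is conformally congruent to the rotational
submanifold
$$
(x,z)\mapsto\Big(\varphi_0(x,\|z\|),\,\varphi_1(x,\|z\|)\frac{z}{\|z\|}\Big)
\in\R^5\times\C^{n-1}.
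$$
Here $\varphi=(\varphi_0,\varphi_1)$ is an isometric immersion of an open subset
of $(L^2\times\R_+,\,t^{-2}(g_L+dt^2))$ into the half-space
$\Hy^6=\R^5\times\R_+$.
\end{itemize}
Conversely, every map as in $(ii)$ is conformal. Moreover, if $p=1$ and the set
of flat points has empty interior, then $f$ is globally conformally congruent
to a real Kaehler hypersurface.
\end{theorem}

For $p\leq 2$ this recovers the results of \cite{CCD} quoted above and extends
them to the dimension $n=p+2$, where the product example is the only exception.
Our last result shows that their conclusion is false in all higher codimensions.

\begin{theorem}\po\label{main4}
For any $3\leq p\leq n-2$ there is a real analytic conformal immersion
$f\colon\Sp^2\times\C^{n-1}\to\R^{2n+p}$ that is not a composition on any open
subset.
\end{theorem}

For $p=3$ the example is the stereographic projection of
$$
(x,z)\mapsto\frac{1}{\rho}\,(e^{i\rho}x,z)\in\Sp^{2n+3}\subset\C^3\times\C^{n-1},
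\qquad \rho=\sqrt{1+\|z\|^2}.
$$
It has $\nu_3^c=2n-3$ where $z\neq 0$, so the bound for $k=3$ in
Theorem~\ref{main2} cannot be relaxed. For $p\geq 4$ we do not determine which
nonflat manifolds $N_\gamma$ contain Kaehler submanifolds. In those
codimensions Theorem~\ref{main1} is therefore a reduction to an isometric
problem, and not an explicit list.

\section{Preliminaries}

\subsection{The isometric light-cone representative}\label{cone}

Fix $v,w\in\Ve^{m+1}$ with $\<v,w\>=1$ and identify $\R^m$ with
$\{v,w\}^\perp$. The map $\Psi(x)=v+x-\frac{1}{2}\|x\|^2w$ is an isometry onto
$\{y\in\Ve^{m+1}:\<y,w\>=1\}$. We use the following facts from Chapter 9 of
\cite{DT}. The rule $F=\lambda^{-1}\Psi\circ f$ is a bijection between the
conformal immersions $f\colon M\to\R^m$ and the isometric immersions
$F\colon M\to\Ve^{m+1}$ with $\<F,w\>>0$. Under it, Moebius transformations
correspond to the linear isometries of $\Le^{m+2}$ that preserve each half of
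the cone.

In particular, $f$ is conformally congruent to an isometric immersion if
$\<F,\delta\>=1$ for a constant light-like vector $\delta$. Also, if $g$ is
isometric and $H$ represents $h$, then $f=h\circ g$ if and only if $F=H\circ g$.

The position vector $F$ is normal and $\<\a^F(X,Y),F\>=-\<X,Y\>$. A
\emph{polar vector} at $x\in M$ is a light-like $\delta\in N_FM(x)$ such that
$$
\<\delta,F\>=1\quad\mbox{and}\quad A^F_\delta=0.
$$
Given one, the subspace $P=\{\delta,F\}^\perp\subset N_FM(x)$ is positive
definite, its dimension is the codimension of $f$, and
\be\label{split}
\a^F(X,Y)=\a(X,Y)-\<X,Y\>\delta
\ee
where $\a$ takes values in $P$. Since $\delta$ is light-like, $\a$ satisfies
the Gauss equation of $M$.

The map $\xi\mapsto\hat\xi=\Psi_*\xi-\<\Psi_*\xi,\delta\>F$ is an isometry of
$N_fM(x)$ onto $P$, and
$$
\<\a(X,Y),\hat\xi\>=\lambda^{-1}\<\a^f(X,Y),\xi\>+\<\Psi_*\xi,\delta\>\<X,Y\>.
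$$
Hence, if the shape operators of $F$ from a $k$-dimensional subspace of $P$
have a common kernel of dimension $d$, then $\nu_k^c(x)\geq d$.

If $\delta$ is a smooth field of polar vectors, its differential
$\omega=\delta_*$ takes values in $P$. Give $P$ the induced connection. The
components of the Codazzi equation of $F$ along $F$ and $P$ say that
\be\label{cod1}
\<\a(X,Y),\omega(Z)\>\;\mbox{ is symmetric in }X,Y,Z
\ee
and that
\be\label{cod2}
(\nabla_X\a)(Y,Z)-\<Y,Z\>\omega(X)=(\nabla_Y\a)(X,Z)-\<X,Z\>\omega(Y).
\ee

\subsection{Flat Hermitian forms}

Let $V^n$ be a complex vector space with a Hermitian inner product $(\,,\,)$.
Let $U^m$ be a real vector space with an inner product $\<\,,\,\>$, extended
bilinearly to $U_\C=U\otimes\C$. A \emph{Hermitian form}
$\beta\colon V\times V\to U_\C$ is linear in the first variable and satisfies
$\beta(Y,X)=\overline{\beta(X,Y)}$. It is \emph{flat} if
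$$
\<\beta(X,Y),\beta(Z,T)\>=\<\beta(X,T),\beta(Z,Y)\>
$$
for all $X,Y,Z,T\in V$. In that case
\be\label{norm}
\<\beta(X,X),\beta(Y,Y)\>=\<\beta(X,Y),\overline{\beta(X,Y)}\>.
\ee

Set $\beta_X=\beta(X,\,\cdot\,)$ and call $X$ \emph{regular} if $\beta_X$ has
the largest possible rank. The regular vectors are dense. If $\beta$ is flat,
$X$ is regular and $Y\in\ker\beta_X$, then Moore's lemma \cite{Mo} states that
\be\label{moore}
\beta(Z,Y)\in\beta_X(V)\cap\beta_X(V)^\perp\quad\mbox{for all }Z\in V.
\ee
Indeed, the orthogonality follows from flatness. If we had
$\beta(Z,Y)\notin\beta_X(V)$, then $\beta_{X+tZ}$ would have larger rank for
small $t\neq 0$.

The next fact is known; see Florit, Hui and Zheng \cite{FHZ}.

\begin{lemma}\po\label{definite}
If $U^m$ is positive definite and $\beta$ is flat, then the kernel
$\{Y\in V:\beta(V,Y)=0\}$ has dimension at least $n-m$.
\end{lemma}

\proof Let $X$ be regular and $Y\in\ker\beta_X$. By \eqref{moore} the real
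vector $\beta(Y,Y)$ has length zero, so it vanishes. Then \eqref{norm} gives
$\beta(V,Y)=0$.\qed

For $m<n$ the following result is essentially contained in \cite{ACD}, which
builds on \cite{ChD} and \cite{DV}. For $m=n$ the diagonalization appears in
\cite{ACD,ChD} under an extra assumption, which we avoid.

\begin{proposition}\po\label{algebra}
Let $U^m$, $m\leq n$, be Lorentzian and let $\beta$ be flat. Assume that
$\<\beta(X,Y),F\>=-(X,Y)$ for a light-like vector $F\in U$. Then one of the
following holds:
\begin{itemize}
\item[(a)] There is a light-like $\delta\in U$ with $\<\delta,F\>=1$ and
$\delta\perp\beta(V,V)$.
\item[(b)] $m=n$ and there is an orthonormal basis $Z_1,\dots,Z_n$ of $V$ such
that $\beta(Z_i,Z_j)=0$ for $i\neq j$ and the vectors $\xi_j=\beta(Z_j,Z_j)$
form an orthogonal basis of $U$.
\end{itemize}
\end{proposition}

\proof Suppose first that $\ker\beta_X\neq 0$ for regular $X$. Take a unit
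vector $Y\in\ker\beta_X$ and set $\delta=-\beta(Y,Y)$. Then $\<\delta,F\>=1$.
By \eqref{moore}, the vector $\delta$ is light-like and orthogonal to both
$\beta_X(V)$ and $\beta(V,Y)$.

Let $Y'$ and $\delta'$ be obtained in the same way from another regular vector.
The real and imaginary parts of $\beta(Y',Y)$ lie in $\delta^\perp$, which is
positive semidefinite. Hence $\<\delta,\delta'\>\geq 0$ by \eqref{norm}. But
$\delta'-\delta\in F^\perp$ gives
$0\leq\<\delta'-\delta,\delta'-\delta\>=-2\<\delta,\delta'\>$. Thus $\delta$ and
$\delta'$ are orthogonal, hence proportional, hence equal. So
$\delta\perp\beta_X(V)$ for all regular $X$, and $(a)$ follows by density.

Suppose now that some $\beta_X$ is injective. Then $m=n$ and $\beta_X$ is
bijective. The complex linear endomorphisms $B_Z=\beta_Z\circ\beta_X^{-1}$ of
$U_\C$ satisfy $B_X=I$ and, by flatness,
$$
\<B_Z\zeta,B_{Z'}\zeta'\>=\<B_Z\zeta',B_{Z'}\zeta\>.
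$$
Hence they are symmetric and commute. Since $\<B_ZF,\beta_XY\>=-(Z,Y)$, the map
$\iota(Z)=B_ZF$ is an isomorphism of $V$ onto $U_\C$.

For $\xi\in U$ define a self-adjoint operator $A_\xi$ by
$(A_\xi Z,Y)=\<\beta(Z,Y),\xi\>$. Writing $\xi=B_WF$, we have
$$
\<\iota(A_\xi Z),\beta_XY\>=-\<B_Z\beta_XY,B_WF\>=-\<B_W\iota(Z),\beta_XY\>.
$$
Thus $A_\xi=-\iota^{-1}B_W\iota$, and the operators $A_\xi$ commute. Let
$Z_1,\dots,Z_n$ be an orthonormal basis that diagonalizes all of them. The
$\xi_j$ span $U$ because $\beta_X$ is onto, and they are orthogonal by
\eqref{norm}.\qed

\subsection{The sphere bundles}

Intersecting a submanifold ruled by affine subspaces with the light-cone is an
idea used by Dajczer and Florit \cite{DF} for conformally flat submanifolds,
and by Florit and Tojeiro \cite{FT} for conformal deformations. We need the
following version.

Let $\gamma\colon\Sigma^r\to\Ve^{m+1}$ be admissible. At a point $(u,y)$ of
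\eqref{bundle} the subspace $E(u)+\spa\{y,\gamma(u)\}$ has dimension $r+s+2$.
So the defining equations are independent, and \eqref{bundle} is a manifold of
dimension $m-s$. If $r\geq 1$, then $\gamma$ has a nonzero component in $E$,
and hence its component in $E^\perp$ is time-like. Thus the fibers are round
spheres.

Consider the symmetric cubic form
$\Phi_y(X,Y,Z)=\<(\nabla^\perp_X\a^\gamma)(Y,Z),y\>$ on $T_u\Sigma$.
Differentiating the defining equations shows that
$(X,\xi)\in T_u\Sigma\times\Le^{m+2}$ is tangent to \eqref{bundle} if and only if
\be\label{tangent}
\xi\perp y,\;\gamma(u),\;\gamma_*T_u\Sigma\quad\mbox{and}\quad
\<A^\gamma_\xi Y,Z\>=-\Phi_y(X,Y,Z)\;\mbox{ for all }Y,Z.
\ee
Therefore $H(u,y)=y$ is an immersion exactly where $X\mapsto\Phi_y(X,\cdot,\cdot)$
is injective. The set $N_\gamma$ is given by this condition together with
$\<y,w\>>0$. Its metric is Riemannian because $\xi\in\{y,\gamma(u)\}^\perp$.
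By \eqref{tangent}, $\gamma(u)$ is a polar vector of $H$.

\begin{proposition}\po\label{model}
If $N_\gamma$ is not empty, then $r\leq s$. If $\gamma$ has flat normal bundle,
which is always the case for $s\leq 2$, then $N_\gamma$ is flat.
\end{proposition}

\proof The shape operators of $\gamma$ at $u$ form a space of dimension $s$. By
\eqref{tangent}, the injective map $X\mapsto\Phi_y(X,\cdot,\cdot)$ takes values
in that space, so $r\leq s$. The space contains $A^\gamma_\gamma=-I$, and hence
its elements commute if $s\leq 2$.

Assume that the shape operators commute. Then they are simultaneously
diagonalizable, so $s=r$. Hence the space $P$ of $H$ is $\gamma_*T_u\Sigma$,
and the form $\a$ in \eqref{split} for $H$ is
$$
\a((X,\xi),(X',\xi'))=-\gamma_*A^\gamma_\xi X'.
$$
By the Gauss equation, the curvature of $N_\gamma$ on four vectors
$(X_j,\xi_j)$ is
$$
\<A^\gamma_{\xi_1}X_4,A^\gamma_{\xi_2}X_3\>
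-\<A^\gamma_{\xi_1}X_3,A^\gamma_{\xi_2}X_4\>
=\<[A^\gamma_{\xi_2},A^\gamma_{\xi_1}]X_4,X_3\>=0,
$$
as we wished.\qed

\section{The proofs}

In this section $F$ is the representative of a conformal Kaehler submanifold
$f\colon M^{2n}\to\R^{2n+p}$ with $p\leq n-2$. Tensors are extended complex
multilinearly, and $V=T^{1,0}M$ carries the Hermitian product
$(X,Y)=\<X,\bar Y\>$. The derivative in $\Le^{2n+p+2}$ is denoted by
$\tilde\nabla$.

\begin{proposition}\po\label{polar}
If $f$ is not of product type, then the following hold:
\begin{itemize}
\item[(i)] At each point there is a unique polar vector $\delta$, and
$$
\Delta=\{Y\in V:\a(X,\bar Y)=0\mbox{ for all }X\in V\}
$$
has complex dimension at least $n-p\geq 2$.
\item[(ii)] The field $\delta$ is smooth on an open dense subset. If
$\delta_*=0$ on an open dense subset, then $\delta$ is constant on $M^{2n}$.
\end{itemize}
\end{proposition}

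\proof The Kaehler condition gives $R(X,Z)=0$ for $X,Z\in V$. By the Gauss
equation,
\be\label{gauss}
\<\a^F(X,A),\a^F(Z,B)\>=\<\a^F(X,B),\a^F(Z,A)\>
\ee
for all $X,Z\in V$ and all complex tangent vectors $A,B$. So
$\beta(X,Y)=\a^F(X,\bar Y)$ is flat, and Proposition \ref{algebra} applies at
each point with $m=p+2$. Let $N_1$ denote the first normal space of $F$.

At a point of type $(a)$ we have $\beta=\beta_P-(\,,\,)\delta$, where $\beta_P$
is flat and takes values in the complexification of $\{\delta,F\}^\perp$. By
Lemma~\ref{definite} its kernel $\Delta$ has dimension at least $n-p$. Given
$X\in V$, choose a unit $Y\in\Delta$ with $(X,Y)=0$. Then $\a^F(X,\bar Y)=0$ and
\be\label{deltaY}
\delta=-\a^F(Y,\bar Y).
\ee
Now \eqref{gauss} with $Z=Y$ and $B=\bar Y$ gives $\<\a^F(X,A),\delta\>=0$.
Hence $\delta$ is a polar vector, and it spans $N_1\cap N_1^\perp$. Any other
polar vector is orthogonal to $\delta$ by \eqref{deltaY}, and so it equals
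$\delta$.

The points of type $(b)$ are thus those where $N_1=N_FM$, and they form an open
set. At such a point \eqref{gauss} gives $\<\a^F(Z_j,Z_k),\xi_i\>=0$ for
$i\neq j$. It follows that $\a^F(Z_j,Z_k)=0$ for $j\neq k$, and that
$\a^F(Z_j,Z_j)\in\C\xi_j$. The latter vector is orthogonal to $F$ whereas
$\<\xi_j,F\>=-1$. Hence $\a^F(V,V)=0$.

The tensor $\nabla^\perp\a^F$ is symmetric, and of any three vectors in
$V\cup\bar V$ two have the same type. Therefore $\a^F$ is parallel on the set of
points of type $(b)$. Along a curve that starts in this set, the equality
$N_1=N_FM$ would then persist at a first exit point. So the set is either empty
or all of $M^{2n}$.

In the second case $\a^F(X,Y)=\sum_j\<X_j,Y_j\>\xi_j$, where $X_j$ is the
component of $X$ in the real plane $E_j$ determined by $Z_j$. Since $\a^F$ is
parallel, locally so are the $E_j$ and the $\xi_j$. Then the nonzero numbers
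$c_j=\<\xi_j,\xi_j\>$ are constant, and the subspaces $F_*E_j\oplus\R\xi_j$ are
constant and mutually orthogonal. As $F=-\sum_j\xi_j/c_j$, the component of $F$
in the $j$-th subspace has squared length $1/c_j$. By connectedness $f$ is of
product type, which was excluded. This proves $(i)$.

The line $N_1\cap N_1^\perp$, and with it $\delta$, is smooth on the open dense
subset where $\dim N_1$ is locally constant. By \eqref{deltaY} the field
$\delta$ is locally bounded on $M^{2n}$. Limits of polar vectors are polar
vectors, so uniqueness shows that $\delta$ is continuous.

Assume that $\delta_*=0$ on an open dense subset. For $x$ in that subset, the
function $\<F,\delta(x)\>-1$ vanishes near $x$. By continuity, it vanishes to
infinite order at $x$ for every $x\in M^{2n}$. Its Hessian is
$\<\a^F,\delta(x)\>$, so \eqref{deltaY} at a point $y$ gives
$$
\<\delta(x),\delta(y)\>=O(d(x,y)^3)\quad\mbox{as }y\to x.
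$$
Write $\delta=\tau(1,\nu)$ in Lorentzian coordinates, with $\|\nu\|=1$. The
left-hand side equals $-\frac{1}{2}\tau(x)\tau(y)\|\nu(x)-\nu(y)\|^2$. Hence
$\nu$ has zero derivative everywhere and is constant. Since $(1,\nu)$ is normal,
$1/\tau=\<F,(1,\nu)\>$ is constant too.\qed

Assume that $f$ is not of product type. Let $M_0$ be an open dense subset where
$\delta$ is smooth and the following numbers are locally constant: $\dim\Delta$,
the rank $r$ of $\omega=\delta_*$, and the dimension of the span of the first
and second partial derivatives of $\delta$. Set $K=\ker\omega$ and
$\Omega=\omega(TM)\subset P$.

The next lemma is the key step. It shows that the cubic form \eqref{cod1} is
nondegenerate on $TM/K$.

\begin{lemma}\po\label{unit}
At each point of $M_0$ there is a real tangent vector $\eta$ such that
\be\label{eta}
\<\a(\eta,X),\omega(Y)\>=\<\omega(X),\omega(Y)\>\quad\mbox{for all }X,Y\in TM.
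\ee
\end{lemma}

\proof Let $Y$ be a unit local section of $\Delta$ and let $X\in V$. The
connection preserves $V$ and $\bar V$. Hence $(\nabla_X\a)(Y,\bar Y)=0$ and
$(\nabla_Y\a)(X,\bar Y)=-\a(X,\nabla_Y\bar Y)$. Then \eqref{cod2} reads
$$
\omega(X)=\a(X,\nabla_Y\bar Y)+(X,Y)\,\omega(Y).
$$
If $X\in\Delta$, we may choose $Y$ orthogonal to $X$, and we get $\omega(X)=0$.
Thus $\omega(\Delta)=0$. Setting $\bar W=\nabla_Y\bar Y\in\bar V$, we obtain
$$
\omega(X)=\a(X,\bar W)\quad\mbox{and}\quad\omega(\bar X)=\a(\bar X,W)
\quad\mbox{for all }X\in V.
$$
In particular $\omega(W)=\a(W,\bar W)=\omega(\bar W)$. By \eqref{cod1}, the
cubic form does not change if $W$ or $\bar W$ is replaced by
$\eta=(W+\bar W)/2$. This gives \eqref{eta} for $X\in V$, and for $X\in\bar V$
by conjugation.\qed

\noindent\emph{Proof of Theorem \ref{main1}:}
Near a point of $M_0$ write $\delta=\gamma\circ\pi$, where $\pi$ is a submersion
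onto a manifold $\Sigma^r$ and $\gamma$ is an immersion. As $\Omega\subset P$,
the metric induced by $\gamma$ is Riemannian. By the choice of $M_0$, its first
normal spaces have constant dimension $s$.

We have $\tilde\nabla_Y\omega(Z)\equiv\a^\gamma(\pi_*Y,\pi_*Z)$ modulo $\Omega$,
and $\Omega$ is orthogonal to $F$, $\delta$ and $F_*TM$. Therefore
\begin{align}
\<\a^\gamma(\pi_*Y,\pi_*Z),F\>&=0,\nonumber\\
\<\a^\gamma(\pi_*Y,\pi_*Z),\delta\>&=-\<\omega(Y),\omega(Z)\>,\label{three}\\
\<\a^\gamma(\pi_*Y,\pi_*Z),F_*X\>&=-\<\a(X,Y),\omega(Z)\>.\nonumber
\end{align}
From \eqref{eta} and \eqref{three} we obtain
\be\label{perp}
F\perp E\quad\mbox{and}\quad F_*\eta-\delta\perp E.
\ee
Since $\<F_*\eta-\delta,F\>=-1$, we have $F\notin E$. A subspace of $F^\perp$
that does not contain $F$ is space-like, and hence $\gamma$ is admissible.

By \eqref{perp}, $g=(\pi,F)$ maps into the manifold \eqref{bundle}. Comparing
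\eqref{tangent} for the vector $(\pi_*X,F_*X)$ with \eqref{three} gives
$$
\Phi_F(\pi_*X,\pi_*Y,\pi_*Z)=\<\a(X,Y),\omega(Z)\>.
$$
Thus $\Phi_F(\pi_*X,\pi_*X,\pi_*\eta)=\|\pi_*X\|^2$ by \eqref{cod1} and
\eqref{eta}, and so $g$ takes values in $N_\gamma$. Since $F=H\circ g$, the map
$g$ is an isometric immersion and $f=h_\gamma\circ g$. In particular
$2n\leq 2n+p-s$, that is, $s\leq p$. The remaining assertions follow from
Proposition \ref{model}.\qed

For the next two proofs we keep this notation and need one more fact.

\begin{lemma}\po\label{null}
The shape operators of $F$ from $\Omega$ vanish on $K$. If $r=2$ and $s=3$,
there is a subbundle $Q$ of rank three with $\Omega\subset Q\subset P$ whose
shape operators have a common kernel of codimension at most three. Moreover,
$\a(K,K)\perp Q$.
\end{lemma}

\proof The first assertion follows from \eqref{cod1}. By \eqref{eta} and
\eqref{three}, the map $e\in E\mapsto\<e,F_*\,\cdot\,\>\in T^*M$ has as image
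the annihilator of $K$. Hence its kernel $Q$ has rank $s$. It contains $\Omega$,
and it lies in $P$ by \eqref{perp}.

Let $\zeta$ be a section of $Q$ and let $T\in K$. As $E$ is constant along the
fibers of $\pi$, we have $\tilde\nabla_T\zeta\in E$. Hence
$\<\a(T,X),\zeta\>=-\<\tilde\nabla_T\zeta,F_*X\>$ vanishes for $X\in K$. It also
vanishes for $X=\eta$, because \eqref{perp} gives
$$
\<\tilde\nabla_T\zeta,F_*\eta\>=\<\tilde\nabla_T\zeta,\delta\>
=-\<\zeta,\omega(T)\>=0.
$$
If $r=2$ and $s=3$, then $K\oplus\R\eta$ is a hyperplane and
$Q=\Omega\oplus\R\zeta$ for some $\zeta$. So $A^F_\zeta|_K$ has rank at most
one, and the common kernel contains $K\cap\ker A^F_\zeta$.\qed

\noindent\emph{Proof of Theorem \ref{main2}:}
By Lemma \ref{null} and Section \ref{cone}, we have $\nu_r^c\geq 2n-r$ wherever
$r\geq 1$. Under the assumption of part $(i)$ it follows that $r=0$ on $M_0$.
Then $\delta$ is constant by Proposition \ref{polar}, and $f$ is conformally
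congruent to a real Kaehler submanifold.

Under the assumption of part $(ii)$ we have $r\leq 2$, and hence
$s\leq r(r+1)/2\leq 3$. If $s=3$, then $r=2$ and Lemma \ref{null} gives
$\nu_3^c\geq 2n-3$ on an open set. This is excluded, since $p\geq s=3$. Thus
$s\leq 2$ and Theorem \ref{main1} applies.\qed

\noindent\emph{Proof of Theorem \ref{main3}:}
If $p=1$ and $r=1$ on an open set, then $g$ is there a local isometry into the
flat manifold $N_\gamma$. So, if the flat points have empty interior, then $r=0$
on $M_0$. The last assertion of the theorem now follows from
Proposition~\ref{polar}.

In general, $f$ is locally a composition where $s\leq 2$. The same is true, with
$q=0$, on the interior of the set of flat points. We may therefore work on an
open set without flat points where $p=s=3$, so that $r\in\{2,3\}$. We may also
assume that the kernel $\N$ of $\a$ has constant dimension. By
Lemma~\ref{null}, $\N$ has codimension at most three and $\a(K,K)=0$. By
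\eqref{eta} we have $\N\subset K$.
\vspace{1ex}

\noindent\emph{Step 1: The nullity of the curvature.}
For a section $T$ of $\N$, equation \eqref{cod2} gives
$$
(\nabla_T\a)(X,Y)=-\a(\nabla_XT,Y)-\<T,Y\>\omega(X),
$$
and the left-hand side is symmetric in $X$ and $Y$. Taking $X=S\in\N$, we obtain
$\a(\nabla_ST,Y)=\<S,T\>\omega(Y)$. Hence there is a nowhere vanishing section
$\mu$ of $\N^\perp$ such that
\be\label{mu}
(\nabla_ST)_{\N^\perp}=\<S,T\>\mu\quad\mbox{and}\quad\omega=\a(\mu,\,\cdot\,).
\ee
Taking instead $X,Y\in\N^\perp$ and setting $C_TX=-(\nabla_XT)_{\N^\perp}$, we
obtain
\be\label{CT}
\a(C_TX,Y)=\a(X,C_TY).
\ee

Let $D$ be the nullity space of the curvature tensor of $M^{2n}$. It is
$J$-invariant and has codimension at least two. By \eqref{cod1}, \eqref{mu} and
the Gauss equation, it contains $\N$ and $\mu$. Therefore $D=\N\oplus\R\mu$ has
codimension two. It is totally geodesic by the second Bianchi identity. Note
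also that $\mu\notin K$, since $\<\a(X,X),\omega(\mu)\>=\|\omega(X)\|^2$.
\vspace{1ex}

\noindent\emph{Step 2: $D$ is parallel and $C_T=0$.}
Since $D$ is totally geodesic, $C_T\mu=\kappa_T\mu$ for some number $\kappa_T$.
Set $B_T=C_T-\kappa_TI$. By \eqref{CT},
$$
\omega(B_TX)=\a(\mu,B_TX)=\a(B_T\mu,X)=0.
$$
So $B_T$ takes values in $K\cap\N^\perp$. If $r=3$, this space is zero. If
$r=2$, it is a line $\R T_0$ with $\a(T_0,T_0)=0$. In that case
$\a(B_TT_0,X)=\a(T_0,B_TX)=0$ for all $X\in\N^\perp$, and hence $B_TT_0=0$.

Let $\ell\subset D^\perp$ be the projection of $\R T_0$ if $r=2$, and any line
if $r=3$. We have shown that the operators $\hat C_TX=-(\nabla_XT)_{D^\perp}$ on
the plane $D^\perp$ have the form
$$
\hat C_T=\kappa_TI+\hat B_T,\qquad \hat B_T(D^\perp)\subset\ell,\qquad
\hat B_T(\ell)=0.
$$
Moreover, $\hat C_T=0$ implies $C_T=0$, because $T_0\notin\R\mu$.

Let $T$ be a unit section of $\N\cap J\N$, which has rank $2n-4$. Then
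$\hat C_{JT}=J\hat C_T$. Evaluating on $\ell$ gives $\kappa_T=\kappa_{JT}=0$.
Then $\hat B_{JT}=J\hat B_T$ takes values in $\ell\cap J\ell=0$. Hence
$\hat C_T=0$, and so $\nabla_XT\in D$ for all $X\in TM$. From $R(X,T)T=0$ we get
$$
\nabla_X\nabla_TT=\nabla_T\nabla_XT+\nabla_{[X,T]}T\in D.
$$
By \eqref{mu}, $D$ is spanned by $\N\cap J\N$, $\nabla_TT$ and $J\nabla_TT$.
Thus $D$ is parallel. It follows that $\hat C_T=0$, and hence $C_T=0$, for all
$T\in\N$. By the de Rham theorem, $M^{2n}$ is locally a product
$L^2\times\C^{n-1}$ with $D$ tangent to the second factor.
\vspace{1ex}

\noindent\emph{Step 3: The immersion.}
Write $\mu=\tau e$ with $\tau=\|\mu\|$. By \eqref{mu} and Step 2 we have
$\nabla_Xe=-\tau X_\N$. Given $X$, take a unit $T\in\N$ orthogonal to it. Then
$\<R(X,T)e,T\>=0$ reads $X(\tau)=\tau^2\<X,e\>$. It follows that $Z=-e/\tau$
satisfies $\nabla_XZ=X_D$. After a translation, $Z$ is therefore the position
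vector $z$ of $\C^{n-1}$.

For a constant vector $a\in\C^{n-1}$ we have $a+\<a,z\>\mu\in\N$. Hence
$\a(X,a)=-\<a,z\>\omega(X)$. Together with \eqref{split}, this shows that
$$
\Lambda a=F_*a+\<a,z\>\delta
$$
is constant in $\Le^{2n+5}$. The map $\Lambda$ is a real linear isometry onto
its image, and $\<F,\Lambda a\>=\<z,a\>$. So we can split
$\Le^{2n+5}=\Le^7\oplus\C^{n-1}$ in such a way that $F=(b,z)$.

For $T\in\N$ we have $b_*T=F_*T-\Lambda T=0$. Thus locally $b=b(x,t)$, where
$x\in L^2$ and $t=\|z\|$. Since $\<b,b\>=-t^2$ and $\<db,db\>=g_L$, the map
$\varphi=b/t$ takes values in $\Hy^6\subset\Le^7$ and induces the metric
$t^{-2}(g_L+dt^2)$. Moreover, $F=t(\varphi,z/t)$.

For $y_0\in\R^5$, $y_1>0$ and a unit vector $\theta\in\C^{n-1}$, we have
$$
y_1^{-1}\Psi(y_0,y_1\theta)
=y_1^{-1}\Big(v+y_0-\frac{1}{2}(\|y_0\|^2+y_1^2)w\Big)+\theta.
$$
The first summand is the standard isometry from the half-space onto the
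hyperboloid. Hence $f$ is as in part $(ii)$. Conversely, a map as in $(ii)$
induces the metric $(\varphi_1/t)^2(g_L+\|dz\|^2)$, and so it is conformal.\qed

\noindent\emph{Proof of Theorem \ref{main4}:}
We first claim that, if $f=h\circ g$ is a composition with $g$ of codimension
$q$ and $f$ has a smooth field of polar vectors $\delta$, then
\be\label{bound}
\mbox{rank}\,\delta_*\leq p-q.
\ee
Let $H$ represent $h$. Its domain is flat, so $\beta(X,Y)=\a^H(X,\bar Y)$ is a
flat Hermitian form on the whole complexified tangent space. As $p-q+2<2n+q$,
Proposition \ref{algebra} gives a polar vector of $H$ at each point. Along $g$
it is a polar vector of $F=H\circ g$, so it equals $\delta$ by the uniqueness in
Proposition \ref{polar}. For any vector field $Y$ of $\R^{2n+q}$ along $g$ we
then have
$$
\<\delta_*X,H_*Y\>=-\<\delta,\a^H(g_*X,Y)\>=0.
$$
Thus $\delta_*$ takes values in the $(p-q)$-dimensional space of vectors normal
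to $H$ and orthogonal to $\delta$ and $F$. This proves \eqref{bound}.

Now let $L^{p-1}=\Sp^2\times\{t\in\R^{p-2}:\sum_jt_j=0\}$. Give it the metric
induced by
$$
\phi(x,t)=\frac{1}{\sqrt{p-2}}\,(e^{it_1}x,e^{it_2},\dots,e^{it_{p-2}})
\in\Sp^{2p-1}\subset\C^3\times\C^{p-3}.
$$
This is a Legendrian product of a standard kind; compare \cite{CLU}. Indeed
$\<d\phi,i\phi\>=0$, and differentiating gives $\<\phi_*X,i\phi_*Y\>=0$. The
induced metric is $(\|dx\|^2+\|dt\|^2)/(p-2)$. Hence
$M^{2n}=L^{p-1}\times\R^{2n-p+1}$ is the product of a round two-sphere with
$\C^{n-1}$.

With $\rho=\sqrt{1+\|z\|^2}$ for $z\in\R^{2n-p+1}$, define
$$
F=(\rho,\,e^{i\rho}\phi,\,z)\in\Le^1\times\C^p\times\R^{2n-p+1}=\Le^{2n+p+2}.
$$
Then $\<F,F\>=0$ and
$$
dF=(d\rho,\,e^{i\rho}(i\phi\,d\rho+d\phi),\,dz).
$$
So $\<dF,dF\>=\|d\phi\|^2+\|dz\|^2$, that is, $F$ is isometric. The associated
conformal immersion $\rho^{-1}(e^{i\rho}\phi,z)$ into $\Sp^{2n+p}$ misses the
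points whose component in $\C^p$ vanishes. Stereographic projection from one of
these gives a real analytic conformal immersion $f\colon M^{2n}\to\R^{2n+p}$
represented by $F$.

The light-like field $\nu=(1,ie^{i\rho}\phi,0)$ is normal to $F$ and satisfies
$\<\nu,F\>=-\rho$. Its differential
$$
d\nu=(0,\,e^{i\rho}(i\,d\phi-\phi\,d\rho),\,0)
$$
is also normal to $F$, because $\phi$ is Legendrian. Hence $\delta=-\nu/\rho$ is
a smooth field of polar vectors, and
$$
\<d\delta,d\delta\>=\rho^{-2}(d\rho^2+\|d\phi\|^2).
$$
Thus $\delta_*$ has rank $p$ wherever $z\neq 0$. If $f$ were a composition on
some open subset, then \eqref{bound} would give $q=0$ and that subset would be
flat. This is impossible, since $M^{2n}$ has no flat points.\qed

\begin{thebibliography}{99}

\bibitem{ACD} L. J. Al\'ias, S. Chion and M. Dajczer,
\emph{Conformal Kaehler submanifolds}, arXiv:2310.09072.

\bibitem{CaD} M. do Carmo and M. Dajczer, \emph{Conformal rigidity},
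Amer. J. Math. \textbf{109} (1987), 963--985.

\bibitem{CCD} A. de Carvalho, S. Chion and M. Dajczer,
\emph{Conformal Kaehler Euclidean submanifolds}, arXiv:1909.09990.

\bibitem{CLU} I. Castro, H. Li and F. Urbano,
\emph{Hamiltonian-minimal Lagrangian submanifolds in complex space forms},
arXiv:math/0412046.

\bibitem{ChD} S. Chion and M. Dajczer,
\emph{Kaehler submanifolds of the real hyperbolic space}, arXiv:2210.09438.

\bibitem{DF} M. Dajczer and L. Florit, \emph{On conformally flat submanifolds},
Comm. Anal. Geom. \textbf{4} (1996), 261--284.

\bibitem{DT} M. Dajczer and R. Tojeiro,
\emph{Submanifold theory. Beyond an introduction}, Universitext, Springer, 2019.

\bibitem{DV} M. Dajczer and Th. Vlachos,
\emph{Kaehler submanifolds of hyperbolic space}, arXiv:1811.11526.

\bibitem{FHZ} L. Florit, W. S. Hui and F. Zheng,
\emph{On real K\"ahler Euclidean submanifolds with non-negative Ricci curvature},
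J. Eur. Math. Soc. \textbf{7} (2005), 1--11.

\bibitem{FT} L. Florit and R. Tojeiro,
\emph{Genuine deformations of submanifolds II: the conformal case},
arXiv:0806.0600.

\bibitem{Mo} J. D. Moore, \emph{Submanifolds of constant positive curvature I},
Duke Math. J. \textbf{44} (1977), 449--484.

\end{thebibliography}

\end{document}
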